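\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\xx{\mathbf{x}}
\def\yy{\mathbf{y}}
\def\kk{\mathbf{k}}
\def\bl{\mathbf{l}}
\def\ee{\mathbf{e}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\GG{\mathcal{G}}

\title[Geodesics in exchange graphs]{Hyperbolic volume detects geodesics in exchange graphs of cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound mutation distance from below by hyperbolic volume, for every quiver. As a consequence, a mutation sequence with four intervening arrows between consecutive mutations at each vertex is a geodesic. We find all geodesics between clusters of the octahedron recurrence, and we extend the Sleator--Tarjan--Thurston diameter asymptotics from $\mathrm{SL}_2$ to $\mathrm{SL}_N$.
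\end{abstract}
\maketitle

\section{Introduction}

Sleator, Tarjan and Thurston \cite{STT} studied distances in the associahedron with two tools. One is a projection onto a face, which keeps geodesics inside that face. The other is hyperbolic volume, which forces paths to be long. The first tool became the non-leaving-face property. It was established for generalized associahedra in \cite{CP,W}, for unpunctured surfaces in \cite{BZ}, and for all cluster algebras by Fu, Geng and Liu \cite{FGL}.

The purpose of this property was to compute distances, but it gives no information about two clusters with no common variable. Good estimates are known in finite type and for surfaces, where clusters have geometric models (cf.\ \cite{P,CP,DP}). For a general quiver, away from the tree-like parts of the exchange graph, we know of no earlier method for proving that a long mutation sequence is shortest. Counting the variables that must be replaced gives at most the rank. Degree growth is hard to use, because a competing path may pass through quivers with arbitrarily many arrows.

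This paper extends the second tool to all skew-symmetric cluster algebras (Theorem \ref{t:volume}). The main result is Theorem \ref{t:main}, a local criterion for a path of any length to be a geodesic:
\begin{quote}
\emph{If every variable that is created and later removed occurs exactly four times in the exchange monomials in between, then the mutation sequence is a geodesic.}
\end{quote}
Under a bound on the occurrences of the initial variables, it is moreover the only geodesic, up to commuting mutations. This may be compared with the theorem that words with intervening neighbours are reduced in infinite irreducible Coxeter groups \cite{S09,EE}.

We give two applications, both in general of infinite mutation type. The clusters of the octahedron recurrence span a convex subgraph of the exchange graph, on which distance is given by an exact formula (Theorem \ref{t:oct}). For configurations of $m$ flags in $\CC^N$, the associahedron embeds in the exchange graph at scale $\binom{N+1}{3}$, with distortion independent of $N$ and $m$, and its image has diameter $\binom{N+1}{3}(2m-O(\sqrt m))$ (Theorem \ref{t:flags}). These statements concern all mutations, including those that leave the combinatorial model.

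The path independence of volume is a form of the known dilogarithm identities for cluster algebras \cite{FG09,N11}, and we include the short proof that we need. Mutations were interpreted as ideal tetrahedra in \cite{NTY}. The use of regular ideal tetrahedra to certify minimality is borrowed from $3$-manifold topology (cf.\ \cite{A}).

\section{Background on cluster algebras}

Exchange matrices are skew-symmetric, and $b_{ij}>0$ is the number of arrows $i\to j$. Write $[b]_+=\max(b,0)$. For a labeled seed $(\xx,B)$ of rank $n$ and an index $k$, put
\[
M_k^{\pm}=\prod_i x_i^{[\pm b_{ik}]_+},\qquad \hat y_k=M_k^+/M_k^-.
\]
The \emph{mutation} in direction $k$ changes the signs of row $k$ and column $k$ of $B$. Its other effects are
\begin{equation}\label{e:mut}
x_k'=\frac{M_k^++M_k^-}{x_k},\qquad
b_{ij}'=b_{ij}+[b_{ik}]_+[-b_{jk}]_+-[-b_{ik}]_+[b_{jk}]_+\quad(i,j\ne k).
\end{equation}

The \emph{exchange graph} $\GG$ has the non-labeled clusters $[\xx]$ as vertices and mutations as edges. We denote its path metric by $d$. Fix an initial labeled seed $(\xx,B)$. A \emph{mutation sequence} $\kk=(k_1,\dots,k_L)$ produces seeds $(\xx^{(q)},B^{(q)})$ for $0\le q\le L$. Mutation sequences correspond bijectively to the paths in $\GG$ that start at $[\xx]$. We call $\kk$ a \emph{geodesic} if $L=d([\xx],[\xx^{(L)}])$.

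For $\yy\in(\CC^*)^n$ with $y_k\neq-1$, the mutation of $\yy$ in direction $k$ is
\begin{equation}\label{e:y}
y_k'=y_k^{-1},\qquad y_j'=y_j\,y_k^{[b_{kj}]_+}(1+y_k)^{-b_{kj}}\quad(j\ne k).
\end{equation}
By \cite[Proposition 3.9]{FZ}, the rule \eqref{e:mut} transforms $(\hat y_1,\dots,\hat y_n)$ according to \eqref{e:y}. This remains true if the seed has additional frozen indices, at which one does not mutate.

The \emph{principal extension} of $(\xx,B)$ has frozen variables $x_{n+1},\dots,x_{2n}$ and matrix $\left(\begin{smallmatrix}B&-I\\ I&0\end{smallmatrix}\right)$. We need two known facts about it.

\begin{theorem}[sign-coherence and synchronicity]\label{t:sync}\
\begin{enumerate}
\item After any mutation sequence, the extended matrix has the form $\left(\begin{smallmatrix}B'&-C^T\\ C&0\end{smallmatrix}\right)$, and each column of $C$ is non-negative or non-positive.
\item If two mutation sequences end at the same vertex of $\GG$, then the resulting extended seeds differ only by a permutation of the indices $1,\dots,n$.
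\end{enumerate}
\end{theorem}

The signs in (1) are due to \cite{DWZ,GHKK}, and by \eqref{e:mut} they force the zero block to stay zero. For (2), see \cite[Proposition 6.1]{CL} and \cite{N21}. These references also show that $\GG$ is unchanged by adding frozen variables.

\section{Geodesics in exchange graphs}

\subsection{Background on hyperbolic volume and the volume of a path}

The Bloch--Wigner dilogarithm
\[
D(z)=\operatorname{Im}\operatorname{Li}_2(z)+\arg(1-z)\log|z|
\]
is the signed volume of the ideal hyperbolic tetrahedron with vertices $0,1,z,\infty$. Put $\zeta=e^{i\pi/3}$ and $v=D(\zeta)=1.0149\ldots$. For nowhere vanishing holomorphic functions $f,g$, define the real $1$-form
\[
\eta(f,g)=\log|f|\,\mathrm{d}\arg g-\log|g|\,\mathrm{d}\arg f .
\]
It is antisymmetric, and $\eta(f_1f_2,g)=\eta(f_1,g)+\eta(f_2,g)$. The following properties are classical (cf.\ \cite{M,Z}).
\begin{itemize}
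\item[(D1)] $D$ is continuous on $\CC\cup\{\infty\}$ and vanishes on $\RR\cup\{\infty\}$. It satisfies $D(1/z)=D(1-z)=-D(z)$. Away from $0,1,\infty$ we have $\mathrm{d}D(z)=\eta(z,1-z)$.
\item[(D2)] $|D(z)|\le v$ for all $z$, and $D(z)=v$ only for $z=\zeta$.
\item[(D3)] The function $A(a,b,c)=D\bigl(\frac{c-a}{b-a}\bigr)$ is alternating. For distinct $a,b,c,e\in\CC$,
\[
D\Bigl(\frac{(c-a)(e-b)}{(b-a)(e-c)}\Bigr)=A(a,b,c)+A(a,c,e)-A(a,b,e)-A(b,c,e).
\]
\end{itemize}

\begin{definition}
A point $\yy\in(\CC^*)^n$ is \emph{admissible} for $\kk=(k_1,\dots,k_L)$ if its successive mutations $\yy=\yy^{(0)},\yy^{(1)},\dots,\yy^{(L)}$ along $\kk$ are defined. The \emph{volume} of $\kk$ at such a point is
\[
V_\kk(\yy)=\sum_{q=1}^L D\bigl(1+y^{(q-1)}_{k_q}\bigr).
\]
\end{definition}

The admissible points form a Zariski open set containing $\RR_{>0}^n$, and $V_\kk$ is smooth on it. By (D1), a mutation and its inverse contribute opposite amounts.

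\begin{lemma}\label{l:form}
Consider a seed, possibly with frozen indices, and its mutation in direction $k$. Suppose that their variables are specialized to nowhere vanishing holomorphic functions. Put $\theta=\frac12\sum_{i,j}b_{ij}\,\eta(x_i,x_j)$, and define $\theta'$ in the same way for the mutated seed. Then
\[
\theta'-\theta=\mathrm{d}D(1+\hat y_k).
\]
\end{lemma}

\begin{proof}
By \eqref{e:mut}, the terms with $i,j\ne k$ change in total by
\[
\eta(M_k^+,M_k^-)=\eta(\hat y_k,M_k^-).
\]
The other terms of $\theta$ add up to $\eta(\hat y_k,x_k)$. Since $x_k'=M_k^-(1+\hat y_k)/x_k$, the other terms of $\theta'$ add up to
\[
-\eta(\hat y_k,x_k')=\eta(\hat y_k,x_k)-\eta(\hat y_k,M_k^-)-\eta(\hat y_k,1+\hat y_k).
\]
Thus $\theta'-\theta=\eta(1+\hat y_k,\hat y_k)$, which equals $\mathrm{d}D(1+\hat y_k)$ by (D1).
\end{proof}

\begin{lemma}\label{l:indep}
If $\kk$ and $\bl$ end at the same vertex of $\GG$, then $V_\kk=V_\bl$ on the set $U$ of points admissible for both.
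\end{lemma}

\begin{proof}
In the principal extension, specialize $x_j=1$ and $x_{n+j}=y_j$ for $1\le j\le n$. Then $\hat y_j=y_j$, so along both sequences the $\hat y$-variables are the mutations of $\yy$. The formula $x_k'=M_k^-(1+\hat y_k)/x_k$ shows inductively that all variables along the two sequences are holomorphic and nowhere zero on $U$.

By Theorem \ref{t:sync}, the two final extended seeds have the same form $\theta$. Summing Lemma \ref{l:form} along each sequence gives $\mathrm{d}V_\kk=\mathrm{d}V_\bl$. The set $U$ is connected, being Zariski open in $(\CC^*)^n$. Both volumes vanish on $\RR^n_{>0}$ by (D1), so they agree on $U$.
\end{proof}

\begin{theorem}[volume bound]\label{t:volume}
Let $\kk$ be a mutation sequence from $[\xx]$ to $[\xx']$, and let $\yy$ be admissible for $\kk$. Then
\[
d([\xx],[\xx'])\ge |V_\kk(\yy)|/v .
\]
\end{theorem}

\begin{proof}
Let $\bl$ be a geodesic with the same endpoints. Lemma \ref{l:indep} and (D2) give $|V_\kk|=|V_\bl|\le v\,d([\xx],[\xx'])$ on a dense subset of $(\CC^*)^n$. The inequality extends to $\yy$ because $V_\kk$ is continuous there.
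\end{proof}

\subsection{Main result}

The constant in Theorem \ref{t:volume} does not depend on the quivers met along a path. We now look for points at which every mutation contributes the maximal volume.

\begin{definition}
Let $\kk=(k_1,\dots,k_L)$ and $1\le q\le L$. Let $p$ be the largest index below $q$ with $k_p=k_q$, or $0$ if there is none. Step $q$ is a \emph{return} if $p>0$. In either case, its number of \emph{intervening arrows} is
\[
h_q=\sum_{p<i<q}\bigl|b^{(i-1)}_{k_i\,k_q}\bigr| .
\]
\end{definition}

Equivalently, $h_q$ counts with multiplicity the occurrences of the variable removed at step $q$ in the exchange monomials of steps $p+1,\dots,q-1$.

\begin{lemma}\label{l:regular}
Suppose that $h_q\equiv4\pmod 6$ for every return $q$. Put $y_j=\zeta^{2-h_q}$ if $q$ is the first step in direction $j$, and put $y_j=1$ if $j$ does not occur in $\kk$. Then $\yy$ is admissible for $\kk$, and $V_\kk(\yy)=Lv$.
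\end{lemma}

\begin{proof}
If $y_k=\zeta^2$, then $1+y_k=\zeta$ and also $y_k/(1+y_k)=\zeta$. In this case \eqref{e:y} becomes
\[
y_k'=\zeta^{-2},\qquad y_j'=y_j\,\zeta^{|b_{kj}|}\quad(j\neq k),
\]
whatever the directions of the arrows.

We show by induction on $q$ that $y^{(q-1)}_{k_q}=\zeta^2$. Assume this for all earlier steps. If $q$ is not a return, the value is $\zeta^{2-h_q}\zeta^{h_q}=\zeta^2$. If $q$ is a return, the value is $\zeta^{-2}\zeta^{h_q}=\zeta^2$. So each step is defined and contributes $D(\zeta)=v$.
\end{proof}

A \emph{commutation} interchanges two consecutive steps in distinct directions $j,k$, where $b_{jk}=0$ in the seed preceding them.

\begin{lemma}\label{l:comm}
A commutation preserves the final labeled seed and the number of intervening arrows of each step.
\end{lemma}

\begin{proof}
If $b_{jk}=0$, mutation at $j$ changes neither row $k$ of $B$ nor the exchange relation at $k$, and conversely. Hence the two mutations commute, and each contributes the same summands to the numbers $h_q$ in either order.
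\end{proof}

\begin{theorem}\label{t:main}
Let $\kk$ be a mutation sequence in a skew-symmetric cluster algebra, and suppose that $h_q\equiv4\pmod 6$ for every return $q$.
\begin{enumerate}
\item The sequence $\kk$ is a geodesic.
\item If in addition $h_q\le5$ for all $q$, then every geodesic with the same endpoints is obtained from $\kk$ by commutations.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Lemma \ref{l:regular} and Theorem \ref{t:volume}.

We prove (2) by induction on $L$, the case $L=0$ being trivial. Let $\bl=(l_1,\dots,l_L)$ be a geodesic with the same endpoints, and put $j=l_1$. Take $\yy$ as in Lemma \ref{l:regular}, and approach it by points admissible for both sequences. By Lemma \ref{l:indep}, $V_\bl$ tends to $Lv$. Each of its $L$ terms is at most $v$, so its first term tends to $v$. By (D1) and (D2), it follows that $y_j=\zeta^2$.

Therefore $j$ occurs in $\kk$, and its first occurrence $q$ has $h_q\equiv0\pmod6$. As $h_q\le 5$, we get $h_q=0$. This step can thus be moved to the front of $\kk$ by commutations. By Lemma \ref{l:comm}, the new sequence satisfies the hypotheses of (2).

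Now remove the common first step from both sequences and take the next seed as initial. The remaining returns keep their numbers of intervening arrows, and no such number increases. The induction hypothesis finishes the proof.
\end{proof}

\begin{example}
Both parts of Theorem \ref{t:main} apply to every finite segment of the following infinite sequences.
\begin{enumerate}
\item Let $0<a<c\le n/2$. Mutating the Gale--Robinson quiver at $1,2,\dots,n,1,2,\dots$ gives the recurrence
\[
x_qx_{q+n}=x_{q+a}x_{q+n-a}+x_{q+c}x_{q+n-c}
\]
(cf.\ \cite[Example 8.7]{FM}). This family includes Somos-$4$ and Somos-$5$. Each non-initial variable occurs four times on the right, and each initial one at most four times. Hence $\{x_{L+1},\dots,x_{L+n}\}$ is at distance exactly $L$ from the initial cluster.
\item Take any acyclic orientation of a $4$-regular multigraph. Number its vertices so that arrows increase, and mutate at the sources $1,2,\dots,n,1,2,\dots$. The underlying graph never changes, so this is a geodesic ray.
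\end{enumerate}
\end{example}

\begin{remark}
The number $4$ cannot be replaced by $0$, $1$ or $2$. Repeated mutation in type $A_1$ and alternating mutation in type $A_2$ give arbitrarily long counterexamples in finite exchange graphs. So does the sequence $1,3,2,4,1,3,2,4,\dots$ on an oriented $4$-cycle.

We have not been able to decide whether $h_q\ge4$ at every return is enough for a geodesic. It does prevent the path from closing up. Specialize the initial variables to $1$, so that all variables become positive integers, and multiply the inequalities $(x_kx_k')^2\ge4M_k^+M_k^-$ over all steps. A variable that is created and removed has exponent $4$ on the left and at least $4$ on the right. So the product of the final variables is at least $2^L$.
\end{remark}

\section{Distances in two families of cluster algebras}

\subsection{The octahedron recurrence}

We use the setting of \cite{S07}. A \emph{height function} is a map $f:\ZZ^2\to\ZZ$ such that $f(a,b)\equiv a+b\pmod2$ and the values at lattice neighbours differ by $1$. A \emph{flip} raises a local minimum by $2$ or lowers a local maximum by $2$.

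The quiver $Q_f$ has vertex set $\ZZ^2$. Horizontal lattice edges point from the lower to the higher end, and vertical edges point from the higher to the lower end. In each unit square where $f$ takes three values, we add a diagonal arrow from the horizontal neighbour of the lowest corner to its vertical neighbour.

\begin{lemma}\label{l:flip}
Let $f'$ be the flip of $f$ at $u$. The arrows of $Q_f$ at $u$ are exactly the four lattice edges, and $Q_{f'}$ is the mutation of $Q_f$ at $u$.
\end{lemma}

\begin{proof}
An endpoint of a diagonal has both a lower and a higher neighbour, so it is not $u$. Since mutation is an involution, we may assume that $u$ is a local minimum.

Mutation reverses the four arrows at $u$, as required. Consider a square containing $u$, with horizontal neighbour $a$, vertical neighbour $b$ and opposite corner $w$. The path $b\to u\to a$ creates an arrow $b\to a$. If $f(w)=f(u)+2$, this cancels the diagonal $a\to b$, and $f'$ takes only two values on the square. If $f(w)=f(u)$, then $w$ becomes the lowest corner, and $b\to a$ is the diagonal prescribed for $f'$.
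\end{proof}

Fix a finite set $\Omega\subset\ZZ^2$ and a height function. Let $\mathcal H$ be the finite set of height functions agreeing with it outside $\Omega$. A sequence of flips is \emph{monotone} if no site is both raised and lowered.

\begin{lemma}\label{l:mono}
Any $f,g\in\mathcal H$ are joined by a monotone sequence of flips.
\end{lemma}

\begin{proof}
If $f<g$ somewhere, choose such a site $u$ with $f(u)$ minimal. A neighbour $w$ with $f(w)=f(u)-1$ would satisfy $g(w)\ge g(u)-1>f(w)$, against the choice of $u$. So $u$ is a local minimum, and raising it brings $f$ closer to $g$. The case where $f>g$ somewhere is symmetric.
\end{proof}

The set $\mathcal H$ is closed under pointwise minimum, so it has a least element $f_0$. Consider the cluster algebra of $Q_{f_0}|_\Omega$, with initial variables $X(u,f_0(u))$ for $u\in\Omega$. Put $X(u,r)=1$ for $u\notin\Omega$. By Lemma \ref{l:mono} and induction on $r$, the \emph{octahedron recurrence}
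\[
X(u,r+1)X(u,r-1)=X(u+\ee_1,r)X(u-\ee_1,r)+X(u+\ee_2,r)X(u-\ee_2,r)
\]
defines $X(u,f(u))$ for all $u\in\Omega$ and $f\in\mathcal H$. By Lemma \ref{l:flip}, $\xx_f=(X(u,f(u)))_{u\in\Omega}$ is a cluster with quiver $Q_f|_\Omega$, and flips are mutations. Mutations at the other sites are allowed in $\GG$ as well.

\begin{theorem}\label{t:oct}
For all $f,g\in\mathcal H$,
\[
d([\xx_f],[\xx_g])=\frac12\sum_{u\in\Omega}|f(u)-g(u)|.
\]
The geodesics of $\GG$ between these clusters are exactly the monotone sequences of flips from $f$ to $g$. In particular, no such geodesic leaves $\{[\xx_{f'}]:f'\in\mathcal H\}$.
\end{theorem}

\begin{proof}
Take a monotone sequence from $f$ to $g$. Its length is the stated sum. By Lemma \ref{l:flip}, the intervening arrows of a flip at $u$ count the flips at the four neighbours of $u$ since the previous flip at $u$, or since the start.

While $u$ stays at height $r$, each neighbour has height $r\pm1$. By monotonicity it flips at most once in that time. Thus $h_q\le4$ for all $q$. Between two consecutive flips at $u$, the site changes from a local maximum to a local minimum or conversely. All four neighbours must then flip, so $h_q=4$ at each return.

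By Theorem \ref{t:main}, the sequence is a geodesic, and all other geodesics arise from it by commutations. A commutation interchanges flips at distinct sites that are not neighbours, so it again gives a monotone sequence of flips.
\end{proof}

\subsection{Configurations of flags}

Fix $N\ge2$ and a convex polygon with vertices $1,\dots,m$, where $m\geq 4$. Write $\delta(T,T')$ for the flip distance between two triangulations, and put
\[
\kappa=\binom{N+1}{3}.
\]
We recall the cluster structure of Fock and Goncharov on configurations of $m$ decorated flags in $\CC^N$ \cite[Section 10]{FG06}.

Each triangulation $T$ determines a seed. Its vertices are the $a\in\ZZ_{\ge0}^m$ with sum $N$ that are supported on a triangle of $T$, except for the points $N\ee_i$. Those supported on a side of the polygon are frozen. For every triangle $i<j<k$ of $T$ and every $w\in\ZZ^m_{\geq 0}$ with sum $N-2$ supported on it, the quiver has an oriented cycle
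\[
w+\ee_i+\ee_j\to w+\ee_j+\ee_k\to w+\ee_i+\ee_k\to w+\ee_i+\ee_j .
\]
These seeds belong to one cluster algebra, and we denote the cluster of $T$ by $T_N$.

In a quadrilateral $i<j<k<l$, the flip from $ik$ to $jl$ is realized by $\kappa$ mutations. There is one for each $u\in\ZZ^m_{\geq0}$ with sum $N-2$ supported on $\{i,j,k,l\}$. It replaces $u+\ee_i+\ee_k$ by $u+\ee_j+\ee_l$. Just before this mutation, the arrows at the mutated vertex are
\begin{equation}\label{e:arrows}
\{u+\ee_j+\ee_k,\ u+\ee_i+\ee_l\}\to u+\ee_i+\ee_k\to\{u+\ee_i+\ee_j,\ u+\ee_k+\ee_l\}.
\end{equation}
This is also a case of Lemma \ref{l:flip}, with $a$ placed at the site $(a_i+a_j,a_j+a_k)$ and at height $N+a_j+a_l$.

For distinct $z_1,\dots,z_m\in\CC$, put $A_z(T)=\sum A(z_i,z_j,z_k)$, summed over the triangles $i<j<k$ of $T$. The next proof uses the well-known fact that the irreducible representation $\mathrm{SL}_2\to\mathrm{SL}_N$ multiplies volume by $\kappa$ (cf.\ \cite{GTZ}).

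\begin{lemma}\label{l:flags}
We have $d(T_N,T_N')\ge\kappa\,|A_z(T)-A_z(T')|/v$.
\end{lemma}

\begin{proof}
Write $z_{pq}=z_q-z_p$, and give the vertex $a$ the non-zero value $X_a=\prod_{p<q}z_{pq}^{a_pa_q}$. For each splitting of $\{i,j,k,l\}$ into pairs $p<q$ and $r<s$, expanding the exponents gives
\[
X_{u+\ee_p+\ee_q}X_{u+\ee_r+\ee_s}=c_u\,z_{pq}z_{rs},
\]
where $c_u\neq0$ does not depend on the splitting. Since $z_{ik}z_{jl}=z_{ij}z_{kl}+z_{jk}z_{il}$, these values satisfy the exchange relations given by \eqref{e:arrows}. Their $\hat y$-variables therefore form an admissible point for any sequence of flips from $T$ to $T'$.

Each of the $\kappa$ mutations in the flip from $ik$ to $jl$ has $1+\hat y=z_{ik}z_{jl}/(z_{ij}z_{kl})$. By (D3), the volume of this flip is $\kappa$ times the decrease of $A_z$. The same holds for the inverse flip. The total volume is thus $\kappa(A_z(T)-A_z(T'))$, and Theorem \ref{t:volume} applies.
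\end{proof}

\begin{lemma}\label{l:colour}
For all $T,T'$ we have $\sup_z\,(A_z(T)-A_z(T'))\ge v\,\delta(T,T')/384$.
\end{lemma}

\begin{proof}
Give each vertex $p$ a colour $c_p\in\{0,1,\zeta,\infty\}$. Put $z_p=c_p+tp$ if $c_p$ is finite and $z_p=p/t$ otherwise, and let $t\to0^+$. If a triangle has the three colours $0,1,\zeta$, then $A/v$ tends to the sign of that permutation of $(0,1,\zeta)$. In every other case the argument of $D$ tends to a point of $\RR\cup\{\infty\}$, so $A$ tends to $0$. Denote the limit of $A/v$ by $\varepsilon(c_i,c_j,c_k)$, and the limit of $(A_z(T)-A_z(T'))/v$ by $S(c)$.

Let $T$ have $r$ diagonals that are not in $T'$. Cutting along the common diagonals and passing through a fan in each piece shows that $\delta(T,T')\le2r$. It suffices to find a colouring with $S(c)\ge r/192$.

The sides of the polygon and the diagonals of $T$ and $T'$ form a simple planar graph. So the $2r$ non-common diagonals have at least $2r/3$ endpoints. By the four colour theorem, these endpoints contain a set $I$ that is independent in this graph, with $|I|\ge r/6$. Colour the vertices outside $I$ independently and uniformly at random. The triangles disjoint from $I$ contribute zero to $S$ on average. Every other triangle has exactly one vertex in $I$.

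Fix $p\in I$. In each triangulation, the neighbours of $p$ form a path from $p+1$ to $p-1$, with indices taken modulo $m$. Take the path for $T$ and the reversed path for $T'$, and delete the edges common to both. This leaves a non-empty set $E$ of directed edges, with equal in-degree and out-degree at each vertex. If $p$ is coloured $0$, the triangles at $p$ contribute
\[
F_p=\sum_{(q\to q')\in E}\varepsilon(0,c_q,c_{q'}).
\]

Each summand has mean $0$ and variance $1/8$. Summands for disjoint edges are independent. Two edges sharing a vertex have covariance $1/32$ if both enter it or both leave it, and $-1/32$ otherwise. Summed over ordered pairs of edges at a vertex with in-degree and out-degree $s$, these covariances give $(2s(s-1)-2s^2)/32=-s/16$. Hence
\[
\EE F_p^2=|E|/8-|E|/16=|E|/16 .
\]
Since $|F_p|\le|E|$, we obtain $\EE|F_p|\ge1/16$. Since $\EE F_p=0$, it follows that $\EE[F_p]_+\ge1/32$.

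Finally, colour $p\in I$ with $0$ if $F_p>0$, and with $\infty$ otherwise. Its triangles then contribute $[F_p]_+$. Thus $\EE S\ge|I|/32\ge r/192$.
\end{proof}

\begin{theorem}\label{t:flags}
For all $N\ge2$ and all triangulations $T,T'$ of an $m$-gon,
\[
\frac{\kappa}{384}\,\delta(T,T')\le d(T_N,T'_N)\le\kappa\,\delta(T,T').
\]
Moreover,
\[
\kappa\,(2m-8\sqrt m)\le\max_{T,T'}d(T_N,T'_N)\le\kappa\,(2m-6).
\]
\end{theorem}

\begin{proof}
The upper bounds hold because a flip takes $\kappa$ mutations and $\delta\le2(m-3)$. The first lower bound follows from Lemmas \ref{l:flags} and \ref{l:colour}.

For the second, we follow \cite{STT} in cutting a polyhedron of large volume along a Hamiltonian cycle. We may assume $m\ge5$. Put $\ell=\lfloor\sqrt{m-1}\rfloor$. The points $a+b\zeta$ with integers $0\le a,b<\ell$ span a parallelogram made of $2(\ell-1)^2$ equilateral triangles. Join one further vertex to all its boundary points to obtain a triangulated sphere. Traversing the rows in alternating directions, and closing up through the further vertex, gives a Hamiltonian cycle.

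The two sides of this cycle are triangulations $T,T'$ of an $(\ell^2+1)$-gon. Up to sign, $A_z(T)-A_z(T')$ is the sum of $A$ over the oriented faces of the sphere. Keep the lattice points in place and let the further vertex tend to $\infty$. The faces at that vertex contribute $0$ in the limit, so $|A_z(T)-A_z(T')|$ tends to $2(\ell-1)^2v$.

Gluing the same triangulated polygon to a side of both triangulations brings the number of vertices to $m$ without changing this difference. Since
\[
(\ell-1)^2\ge(\sqrt{m-1}-2)^2\ge m-4\sqrt m,
\]
Lemma \ref{l:flags} completes the proof.
\end{proof}

\begin{remark}
For $N=2$ the maximum in Theorem \ref{t:flags} is $2m-10$ when $m>12$ \cite{P}. For $N\ge3$ the theorem determines the leading term, uniformly in $N$, but not the exact value. We have not tried to optimize the constant $384$.
\end{remark}

\end{document}
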